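# A three-inequality proof of the stability bound for smooth optimal transport maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balakrishnan and Manole bounded the error of an optimal coupling between perturbed marginals by the Wasserstein size of the perturbations. We prove their bound, with the same constants, by adding three instances of its curvature hypothesis. The proof uses no Kantorovich duality and no auxiliary potentials. We also show that equality is attained for all values of the parameters. Finally, we show that a property of the conjugate potential, which the original proof uses on proper subdomains of $\mathbb R^d$, cannot be dropped.

## 1. The theorem and what is new

Let $\Omega\subseteq\mathbb R^d$ be a domain, and let $\mathcal P_2(\Omega)$ be the set of probability measures on $\Omega$ with finite second moment. Let $\varphi:\Omega\to\mathbb R$ be continuously differentiable and put $T=\nabla\varphi$. Assume that, for some $0<\alpha\le\beta$,

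$$
\frac\alpha2|z-x|^2\;\le\;\varphi(z)-\varphi(x)-\langle T(x),z-x\rangle\;\le\;\frac\beta2|z-x|^2
\qquad(x,z\in\Omega).\tag{A}
$$

These are conditions A1($\alpha$) and A2($\beta$) of Balakrishnan and Manole [1]. Their condition A0 makes $T$ the optimal transport map from $P$ to $Q$. Of this we use only $T_\#P=Q$.

Just before their theorem, they record as a standard fact that $\varphi^*(y)=\sup_{z\in\Omega}[\langle z,y\rangle-\varphi(z)]$ is $1/\beta$-strongly convex. Since $\varphi^*(T(x))=\langle x,T(x)\rangle-\varphi(x)$, the inequality they take from this fact is

$$
\varphi(x)+\varphi^*(y)-\langle x,y\rangle\;\ge\;\frac1{2\beta}|y-T(x)|^2\qquad(x,y\in\Omega).\tag{S}
$$

On $\mathbb R^d$ we assume only (A). On a proper subdomain we use (S), as they do, but we list it as a hypothesis because the theorem is false without it (Proposition 3).

**Theorem 1** ([1, Theorem 3]). *Assume (A), and if $\Omega\neq\mathbb R^d$ also (S). Let $P,Q,\widehat P,\widehat Q\in\mathcal P_2(\Omega)$ with $T_\#P=Q$, and put*

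$$a=W_2(\widehat P,P),\qquad b=W_2(\widehat Q,Q).$$

*Then every optimal coupling $\widehat\pi$ of $\widehat P$ and $\widehat Q$ satisfies*

$$
\frac1\beta\,\mathbb E_{(X,Y)\sim\widehat\pi}|Y-T(X)|^2\;\le\;\frac{b^2}{\alpha}+2ab+\beta a^2.\tag{1}
$$

### Previous results

Quantitative stability near a Lipschitz optimal map goes back to an argument of Ambrosio reported by Gigli [6]. Li and Nochetto [7] extended it to couplings and to perturbations of both marginals, with Hölder exponent $1/2$. Under two-sided curvature bounds, Manole, Balakrishnan, Niles-Weed and Wasserman [8, Theorem 6] obtained exponent $1$ when $\widehat P=P$.

The two-sample bound (1) is due to [1]. The proof there is the only one I know of, and the later accounts [2, 3] quote the result. Recent work on nonsmooth potentials, such as [5, 12], gives Hölder bounds that do not imply (1).

### What is new

The main contribution is the proof in Section 2. It compares with the proof in [1, Section 3 and Appendices A–C] as follows.

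| | Proof in [1] | This proof |
|---|---|---|
| Coupled random variables | 8 | 4 |
| Optimal couplings used | 6 | the 3 in the statement |
| Auxiliary Brenier potentials | 3 | none |
| Semi-dual functionals | 4 | none |
| Duality and dual attainment | used | not used |
| Differentiability and smoothness of $\varphi^*$ | used | not used |
| Intermediate results | a Bregman representation and two refined one-sample bounds | none |

The proof needs only two outside facts. Optimal couplings exist [11, Theorem 4.1]. Couplings that share a marginal can be realized on one probability space (the gluing lemma [11, Chapter 1]). These are the facts behind the usual proof of the triangle inequality for $W_2$, which is itself the case $\varphi(x)=|x|^2/2$ of (1).

Sections 3 and 4 are complements and play no part in the proof. Section 3 verifies (S) on the bounded domains to which [1] applies the theorem, and shows that (S) cannot be dropped. Section 4 shows that (1) is attained for every $\alpha,\beta,a,b$; in [1], sharpness is discussed only up to constants.

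## 2. The proof

We freeze $Y$ and subtract the linear function $\langle\cdot,Y\rangle$ from $\varphi$. The error $T(X)-Y$ then becomes a gradient, and optimality of $\widehat\pi$ becomes a comparison of two values of one function.

**Proof of Theorem 1.** Let $(X,Y)\sim\widehat\pi$. Since $T_\#P=Q$, gluing lets us adjoin first $V\sim P$ and then $U\sim\widehat P$ so that

$$\mathbb E|T(V)-Y|^2=b^2,\qquad \mathbb E|U-V|^2=a^2.$$

Define the random function

$$f(z)=\varphi(z)-\langle z,Y\rangle,\qquad\text{so that}\qquad \nabla f(z)=T(z)-Y.$$

By (A), $\varphi$ grows at most quadratically, so $f(X)$ and $f(U)$ are integrable. The variables $X$ and $U$ have the same law, and $(U,Y)$ is a coupling of $\widehat P$ and $\widehat Q$. Optimality of $\widehat\pi$ therefore gives

$$
\mathbb E[f(X)-f(U)]=\tfrac12\mathbb E|X-Y|^2-\tfrac12\mathbb E|U-Y|^2\le0.\tag{2}
$$

The function $f$ also satisfies (A), because it differs from $\varphi$ by a linear function. Suppose first that $\Omega=\mathbb R^d$, and put $Z=X-\nabla f(X)/\beta$. Then

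$$f(Z)-f(X)\le-\frac1{2\beta}|\nabla f(X)|^2,\tag{3}$$

$$f(V)-f(Z)\le|\nabla f(V)|\,|Z-V|-\frac\alpha2|Z-V|^2\le\frac1{2\alpha}|\nabla f(V)|^2,\tag{4}$$

$$f(U)-f(V)\le|\nabla f(V)|\,|U-V|+\frac\beta2|U-V|^2.\tag{5}$$

Here (3) is the upper bound in (A) at the base point $X$. Inequalities (4) and (5) are the lower and upper bounds at the base point $V$.

If $\Omega\ne\mathbb R^d$, replace the number $f(Z)$ by $\inf_\Omega f=-\varphi^*(Y)$. Then (3) is (S). The outer inequality in (4) persists, because it holds with any point of $\Omega$ in place of $Z$.

Add (3), (4) and (5), and take expectations. By (2) and the Cauchy–Schwarz inequality,

$$
0\le\mathbb E[f(U)-f(X)]\le-\frac1{2\beta}\mathbb E|Y-T(X)|^2+\frac{b^2}{2\alpha}+ab+\frac\beta2a^2 .
$$

This is (1). ∎

**Approximate optimizers.** Suppose that $\widehat\pi$ is any coupling of $\widehat P$ and $\widehat Q$ with cost at most $W_2^2(\widehat P,\widehat Q)+\varepsilon$. Then (2) holds with $\varepsilon/2$ in place of $0$, so (1) holds with $\varepsilon$ added to its right side.

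**Credit for the ingredients.** Inequality (3) is the textbook estimate for one step of gradient descent. In the form (S), it underlies the stability arguments of [1, 6, 7], and the same test point $Z$ appears in [12, Lemma 7]. Inequality (4) is the Polyak–Łojasiewicz inequality for strongly convex functions [10]. The pair $(U,Y)$ corresponds to the competitor $(U_2,V_2)$ in [1].

The simplification comes from giving the competitor and the optimizer the same second coordinate $Y$, and working with the single function $f$. The estimate then telescopes. In particular, the cross term $2ab$ is just the linear Taylor term in (5). In [1] that term emerges from cancellations among four transport problems.

## 3. Complement: proper subdomains

The log-concave application in [1, Section 5] has $\Omega=\mathbb R^d$. In the smooth-density application [1, Section 4], $\Omega$ is a compact convex body and $Q$ has a positive density. There $T(\Omega)$ is a closed subset of $\Omega$ of full $Q$-measure, so $T(\Omega)=\Omega$. The next proposition covers this case, so neither application needs an extra hypothesis.

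**Proposition 2.** *If $\Omega$ is convex with nonempty interior and $T(\Omega)=\Omega$, then (A) implies (S).*

**Proof.** Adding the lower bound in (A) to the same bound with $x,z$ exchanged gives $|T(x)-T(z)|\ge\alpha|x-z|$. Hence $T$ is a homeomorphism of $\Omega$. By invariance of domain (a continuous injection from an open subset of $\mathbb R^d$ into $\mathbb R^d$ has open image), $T^{-1}$ maps the interior $\Omega^\circ$ into itself.

For $w\in\Omega$ we have $\varphi^*(w)=\langle T^{-1}(w),w\rangle-\varphi(T^{-1}(w))$. Thus

$$h(w)=\varphi^*(w)-\frac{|w|^2}{2\beta},\qquad g(w)=T^{-1}(w)-\frac w\beta$$

are continuous on $\Omega$. With $w=T(x)$, inequality (S) reads

$$h(y)-h(w)\ge\langle g(w),y-w\rangle.\tag{6}$$

The gradient step (3) proves (6) whenever $T^{-1}(w)+(y-w)/\beta\in\Omega$.

Now fix $w,y\in\Omega^\circ$, and put $e=(y-w)/n$ and $w_k=w+ke$. The set $T^{-1}([w,y])$ is a compact subset of $\Omega^\circ$. So for large $n$, (6) holds for each pair of consecutive points, in both orders:

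$$\langle g(w_k),e\rangle\le h(w_{k+1})-h(w_k)\le\langle g(w_{k+1}),e\rangle\qquad(0\le k<n).$$

Every increment is therefore at least $\langle g(w),e\rangle$, and summing gives (6). Continuity extends it to all $w,y\in\Omega$. ∎

Drori [4] showed that inequalities of type (S) can fail for smooth convex functions on open convex sets. The next example shows that (1) itself can fail. So [1, Theorem 3] must be read together with the standard fact that precedes it.

**Proposition 3.** *There is an example on a bounded open convex set $\Omega\subset\mathbb R^3$ in which (A) and condition A0 of [1] hold, $T_\#P=Q$, and (1) fails.*

**Proof.** Let $\sigma=\sqrt{216/147}$ and

$$\varphi(r,s,t)=37(r^2+s^2)+72rs+2r^3-6rs^2+\tfrac{147}{2}t^2.$$

The eigenvalues of its Hessian are $147$ and $74\pm\sqrt{144r^2+(72-12s)^2}$. On $K=[-1,1]\times\{0\}\times[0,\sigma]$, the radicand is at most $5328<73^2$. Hence (A) holds with $\alpha=1$ and $\beta=147$ on a small bounded open convex neighbourhood $\Omega$ of $K$. On $K$,

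$$T(r,0,t)=(74r+6r^2,\;72r,\;147t).$$

Let $P$ be uniform on the points $p_i$ and $\widehat P$ uniform on the points $u_i$, where

$$
\begin{aligned}
p_1&=(-1,0,\sigma),& p_2&=(0,0,0),& p_3&=(1,0,0),\\
u_1&=(1,0,\sigma),& u_2&=(-1,0,0),& u_3&=(0,0,0).
\end{aligned}
$$

Take $\widehat Q=Q=T_\#P$, so that $b=0$. Matching $u_1,u_2,u_3$ with $p_3,p_1,p_2$ gives $a^2\le2\sigma^2/3$. The right side of (1) is therefore at most $144$.

The matrix of inner products is

$$
\big(\langle u_i,T(p_j)\rangle\big)_{i,j}=\begin{pmatrix}148&0&80\\68&0&-80\\0&0&0\end{pmatrix}.
$$

Its six permutation sums are $148,148,80,68,68,-80$, and the diagonal attains the maximum. So pairing $u_i$ with $T(p_i)$ is an optimal coupling. The errors $T(p_i)-T(u_i)$ are $(-148,-144,0)$, $(68,72,0)$ and $(80,72,0)$. The left side of (1) is

$$\frac{42640+9808+11584}{3\cdot147}=\frac{64032}{441}>145.$$

It remains to arrange A0, which asks that $T(\Omega)\subseteq\Omega$ and that $\varphi$ minimize $\psi\mapsto\int\psi\,dP+\int\psi^*\,dQ$. Replace $\varphi$ by $\lambda\varphi$, and rescale $Q,\widehat Q,\alpha,\beta$ accordingly. This multiplies both sides of (1) by $\lambda$. Since $0\in\Omega$ and $T$ is bounded on $\Omega$, the inclusion holds for small $\lambda>0$. Finally, $\psi(x)+\psi^*(T(x))\ge\langle x,T(x)\rangle$ for every $\psi$, with equality for $\psi=\varphi$. Integrating against $P$ shows that $\varphi$ is a minimizer. ∎

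**Remark.** On a convex domain, only the constant is lost without (S). There (A) implies that $T$ is $\beta$-Lipschitz [9, Theorem 3.1]. In the proof of Theorem 1, replace (3) and (4) by the following consequence of (A):

$$f(V)-f(X)\le\frac1\alpha|\nabla f(V)|^2-\frac\alpha4|X-V|^2 .$$

Write $R$ for the right side of (1). Together with (2) and (5), this gives $\mathbb E|X-V|^2\le4R/\alpha$. Hence

$$\|Y-T(X)\|_{L^2}\le b+2\beta\sqrt{R/\alpha}\le3\beta\sqrt{R/\alpha}.$$

So (1) holds on every convex domain with its right side multiplied by $9\beta/\alpha$.

## 4. Complement: the bound is attained

**Proposition 4.** *For all $0<\alpha\le\beta$ and $a,b\ge0$, there is an instance of Theorem 1 on $\mathbb R^2$ with these parameters for which (1) is an equality.*

**Proof.** Put $c=b/(2\alpha)$, and choose $k\ge0$ with $\beta k^2=b(c+a)/2$. Let $\eta$ be an even $C^1$ function on $\mathbb R$ with $\eta''(s)=\alpha$ for $|s|<c$ and $\eta''(s)=\beta$ for $|s|>c$. Then $\varphi(s,t)=\eta(s)+\beta t^2/2$ satisfies (A), and $T$ is odd. Set

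$$v=(c,k),\qquad u=(c+a,k),\qquad y=(-b/2,\beta k).$$

Then $T(v)=(b/2,\beta k)$ and $T(u)=(b/2+\beta a,\beta k)$.

Let $P,Q,\widehat P,\widehat Q$ be uniform on $\pm v$, $\pm T(v)$, $\pm u$, $\pm y$, respectively. Matching equal signs shows that $W_2(\widehat P,P)\le a$ and $W_2(\widehat Q,Q)\le b$.

Since $\langle u,y\rangle=0$, every coupling of $\widehat P$ and $\widehat Q$ is optimal. Pair $u$ with $-y$ and $-u$ with $y$. The left side of (1) is then

$$\frac1\beta|y+T(u)|^2=\beta a^2+4\beta k^2=\beta a^2+2ab+\frac{b^2}\alpha.$$

The right side of (1) is strictly increasing in each of the two Wasserstein distances. Theorem 1 therefore forces these distances to equal $a$ and $b$, and equality holds in (1). ∎
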